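\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\disc}{\mathrm{disc}}

\begin{document}
\title{Measurement-Induced Entanglement in the Calogero--Sutherland Gas and the XX Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take the ground state of the Calogero--Sutherland gas at any coupling, or of the XX chain at any filling, and measure the positions of the particles in two arcs of the ring. The two other arcs are left in a random entangled state. We prove that, as the number of particles grows, its entanglement spectrum converges to that of a compact free boson with Dirichlet boundary conditions. The limit depends on the arcs only through their cross-ratio, and on the outcome only through one asymptotically Gaussian linear statistic.

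This proves, for these models, the formulas that Khanna and Vasseur predicted by the replica method for the mean and the distribution of the measurement-induced entanglement. It covers all R\'enyi indices and all values of the Luttinger parameter. We also find the exact decay of the mean entropy for distant arcs.
\end{abstract}

\section{Introduction and main result}

Let $\T=\R/2\pi\Z$ and $d(x,y)=|e^{ix}-e^{iy}|$, and let $\Psi$ be the normalized $N$-particle wave function
$$
\Psi(x_1,\dots,x_N)\ \propto\ \prod_{i<j} d(x_i,x_j)^{\beta/2}\ .
$$
We study it as $N\to\infty$ in two settings.
\begin{itemize}
\item \emph{Case (CS).} The positions range over $\T$ and $\beta>0$ is arbitrary. Then $\Psi$ is the ground state of the Calogero--Sutherland gas \cite{Sut}, whose Hamiltonian is $-\sum_i\partial_i^2+\frac{\beta(\beta-2)}{2}\sum_{i<j}d(x_i,x_j)^{-2}$. The density $\Psi^2$ is the circular $\beta$-ensemble.
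\item \emph{Case (XX).} The positions range over the $L$ multiples of $2\pi/L$, the ratio $N/L$ converges to a point of $(0,1)$, and $\beta=2$. Then $\Psi$ is the ground state of the periodic chain $-\sum_j(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})$ with $N$ up spins \cite{LSM}.
\end{itemize}
In both cases $\PP$ is the law with density $\Psi^2$. Fix $c_0<c_1<c_2<c_3<c_0+2\pi$ and cut the circle into
$$
C=[c_0,c_1],\qquad A=(c_1,c_2),\qquad C'=[c_2,c_3],\qquad B=(c_3,c_0+2\pi)\ .
$$
A measurement in $C\cup C'$ returns the set $\xi$ of the particles lying there, sampled from $\PP$ (Born's rule). The state that remains is the square root of the conditional density, given $\xi$, of the configurations in $A$ and in $B$. It is a unit vector of $L^2(\mathrm{Conf}\,A)\otimes L^2(\mathrm{Conf}\,B)$, where $\mathrm{Conf}$ is the set of increasing tuples of any length. Its squared Schmidt coefficients $\lambda_1(\xi)\ge\lambda_2(\xi)\ge\cdots$ form the \emph{entanglement spectrum}, and its entropies are
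$$
S_\alpha(\xi)=\frac1{1-\alpha}\log\sum_i\lambda_i(\xi)^\alpha\quad(\alpha>0,\ \alpha\neq1),\qquad S_1(\xi)=-\sum_i\lambda_i(\xi)\log\lambda_i(\xi)\ .
$$
The mean $\E S_\alpha(\xi)$ is called the measurement-induced entanglement. With
$$
\zeta=\frac{d(c_1,c_2)\,d(c_3,c_0)}{d(c_1,c_3)\,d(c_2,c_0)}
$$
the cross-ratio of the arcs, the physics literature offers the following picture:
\begin{itemize}
\item \cite{Raj16} If a suitable periodic outcome is imposed instead of sampled, the entropies are described by boundary conformal field theory.
\item \cite{LYZSH,Cheng} Simulations of critical chains indicate that the Born average depends only on $\zeta$. For the XX chain it appears to decay roughly like $\zeta^{0.3}$, much more slowly than for a periodic outcome.
\item \cite{KV1,KV2} A replica computation gives closed formulas for the mean and the distribution of $S_\alpha(\xi)$ in a Luttinger liquid. It assumes conformal invariance, and it assumes that a microscopic outcome acts as a Dirichlet condition for a free field. The microscopic justification of the second assumption is left open in \cite[Section 3]{KV2}.
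\item \cite{Raj26,KR26} For the XX chain, it is argued that a single coordinate read off the outcome governs the entropies. In \cite{KR26} this is supported by simulations and by a matching with two-cut asymptotics at a fixed long-wavelength cutoff. The dependence of the entanglement Hamiltonian on the outcome is examined in \cite{ET}.
\end{itemize}
To our knowledge, the formulas of \cite{KV1,KV2} have not been proved for any microscopic model. Given $\xi$, the remaining particles form a log-gas on two arcs. However, its potential is random and is singular at distance of order $1/N$ from the four edges, so the theorems on multi-cut ensembles \cite{Shc,BG} do not apply.

Let $w$ map the unit disc conformally onto a rectangle $(0,\tau)\times(0,\pi)$, sending $A$ to the left side and $B$ to the right side, hence $C$ to the top. This forces $\tau=\pi\mathsf K(\sqrt{1-\zeta})/\mathsf K(\sqrt\zeta)$, where $\mathsf K$ is the complete elliptic integral of the first kind. Set
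$$
\nu(f)=\sum_i f(x_i)-\E\sum_i f(x_i),\qquad f_0(x)=1-\frac{\mathrm{Re}\,w(e^{ix})}{\tau},\qquad X_N=\nu(f_0),\qquad q=e^{-2\tau}.
$$
For $x\in\R$, let $\Lambda_1(x)\ge\Lambda_2(x)\ge\cdots$ be the numbers
$$
\frac{q^{\beta(x+j)^2/4+|\mu|}}{\Theta(q,x)}\ ,\qquad\textrm{where}\qquad \Theta(q,x)=\frac{\sum_{j\in\Z}q^{\beta(x+j)^2/4}}{\prod_{k\ge1}(1-q^k)}\ ,
$$
as $j$ runs over $\Z$ and $\mu$ over all integer partitions. Our main result is the following.

\begin{theo}\label{theo:main}
In cases (CS) and (XX), $X_N$ converges in distribution to a centered Gaussian variable $X$ of variance $1/(\beta\tau)$, and for every $\alpha>0$,
$$
\lim_{N\to\infty}\ \E\sum_{i\ge1}\big|\lambda_i(\xi)-\Lambda_i(X_N)\big|^\alpha=0\ .
$$
\end{theo}

Write $N_A$ and $N_B$ for the numbers of particles in $A$ and $B$. As $f_0=1$ on $A$ and $f_0=0$ on $B$, the difference $X_N-N_A$ is a function of $\xi$. So is $\Lambda(X_N)$, because $\Lambda$ has period one. The Luttinger parameter of \cite{KV1} is $g=\beta/4$, so case (CS) realizes every value of $g$. The proof uses the product form of $\Psi$, and does not cover the XXZ chain with nonzero anisotropy.

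Section \ref{sec:entropy} derives the formulas for the entropies and their decay as $\zeta\to0$. Theorem \ref{theo:main} is proved in Section \ref{sec:proof}. The main step is to show that the law of $N_A$, given the exact positions $\xi$, is asymptotically a discrete Gaussian (Lemma \ref{lem:count}).

\section{Fluctuations of the entanglement entropy}\label{sec:entropy}

\subsection{Limiting distribution}
The entropies of $\Lambda(x)$ are the continuous periodic functions
$$
s_\alpha(x)=\frac1{1-\alpha}\log\frac{\Theta(q^\alpha,x)}{\Theta(q,x)^\alpha}\ ,\qquad s_1=\lim_{\alpha\to1}s_\alpha\ .
$$

\begin{coro}\label{coro:entropy}
For every $\alpha>0$, $S_\alpha(\xi)-s_\alpha(X_N)\to0$ in probability. Moreover, $S_\alpha(\xi)$ converges to $s_\alpha(X)$ in distribution and with all moments. In particular,
\begin{equation}\label{eq:KV}
\lim_{N\to\infty}\E S_\alpha(\xi)=\sqrt{\frac{\beta\tau}{2\pi}}\int_\R s_\alpha(x)\,e^{-\beta\tau x^2/2}\,dx\ .
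\end{equation}
\end{coro}
Equation \eqref{eq:KV} is the formula of \cite{KV1}, where $q$ is written $q_1$ and $2\pi x$ is written $\delta_\varphi$.

\begin{IEEEproof}
The functions $t^\alpha$ and $t\log t$ are H\"older continuous on $[0,1]$, and $\sum_i\Lambda_i(x)^\alpha$ is bounded away from $0$ and $\infty$. Theorem \ref{theo:main} therefore gives the first claim and the convergence in distribution. For $\alpha'=\min(\alpha,1/2)$ we have $0\le S_\alpha\le S_{\alpha'}$, and $\E e^{(1-\alpha')S_{\alpha'}}=\E\sum_i\lambda_i^{\alpha'}$ stays bounded. Hence the moments converge.
\end{IEEEproof}

\subsection{Application: Entanglement between distant arcs}

\begin{coro}\label{coro:distant}
As $\zeta\to0$,
$$
\lim_{N\to\infty}\E S_1(\xi)\ \sim\
\begin{cases}
\displaystyle\sqrt{\frac{8\pi}{\beta\log(1/\zeta)}}\ \Big(\frac\zeta{16}\Big)^{\beta/8}&\textrm{if }\beta<16\ ,\\[3mm]
\displaystyle\frac{\zeta^2\log(1/\zeta)}{128}&\textrm{if }\beta\ge16\ .
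\end{cases}
$$
\end{coro}
For the XX chain this is $\sqrt\pi\,\zeta^{1/4}/\sqrt{\log(1/\zeta)}$. The exponent and the logarithm in the first line were predicted in \cite{KV1}.

\begin{IEEEproof}
We have $\tau=\log(16/\zeta)+o(1)$. The vector $\Lambda(x)$ is the product of a law on partitions and a law on $\Z$, so $s_1(x)$ is a sum of two entropies. The first is equivalent to $2\tau e^{-2\tau}$. Let $\sigma^2=1/(\beta\tau)$ and let $p$ be the density of $X$. The second entropy has mean
$$
2\int_0^\infty p(x)\log\sum_{j\in\Z}e^{(2xj-j^2)/(2\sigma^2)}\,dx\ .
$$
Put $x=\frac12+\sigma^2u$, so that $p(x)=p(\frac12)e^{-u/2-\sigma^2u^2/2}$. For $j\ge1$ the $j$-th term is $e^{ju-j(j-1)/(2\sigma^2)}$, and it dominates the term $-j$. For $\sigma\le1$ the logarithm is thus $O(e^u)$ when $u\le0$ and $O(1+u^2)$ when $u\ge0$. It tends to $\log(1+e^u)$ as $\sigma\to0$. By dominated convergence, the mean is equivalent to
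$$
2\sigma^2p(\tfrac12)\int_\R e^{-u/2}\log(1+e^u)\,du=4\pi\sigma^2p(\tfrac12)=\sqrt{\frac{8\pi}{\beta\tau}}\ e^{-\beta\tau/8}\ .
$$
Comparing the two contributions gives the result.
\end{IEEEproof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Throughout, $\G$ is the $\sigma$-field generated by $(\xi,N_A)$, and $K$ is a constant independent of $N$ whose value may vary.

\subsection{Useful results}

\subsubsection{Linear statistics}
For a real function $f$ on $\T$, let $\|f\|^2=\sum_{k\in\Z}|k||\hat f_k|^2$. This is a Hilbert norm on $H^{1/2}(\T)/\R$. The Dirichlet energy of the harmonic extension of $f$ to the disc is
\begin{equation}\label{eq:douglas}
\D(f,f)=2\pi\|f\|^2=\frac1{2\pi}\iint\frac{(f(x)-f(y))^2}{d(x,y)^2}\,dx\,dy\ .
\end{equation}
Let $H$ be harmonic conjugation, $\widehat{Hf}_k=-i\,\mathrm{sgn}(k)\hat f_k$. It is an isometry, and
\begin{equation}\label{eq:H}
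\langle f,Hv\rangle=\frac1{2\pi}\int f'v\ ,\qquad Hf(x)=\frac1\pi\int\log d(x,y)\,f'(y)\,dy\ .
\end{equation}
The discrepancy of a configuration of $N$ points is $\disc=\sup_I\big|\#\{i:x_i\in I\}-N|I|/2\pi\big|$, the supremum being over arcs.

\begin{prop}\label{prop:clt}
\begin{itemize}
\item[a)] If $f\in C^4(\T)$, then $\E e^{\nu(f)}\to e^{\|f\|^2/\beta}$.
\item[b)] If $f\in W^{1,p}(\T)$ with $p>1$, then $\nu(f)$ converges in distribution to $\mathcal N(0,2\|f\|^2/\beta)$.
\item[c)] In case (CS), $\PP(\disc>N^\varepsilon)\to0$ for every $\varepsilon>0$.
\end{itemize}
\end{prop}
In case (CS), a) is Johansson's theorem \cite{Joh}, in the form of \cite[Theorem 1.2]{Lam}. Item b) is proved in \cite{FTW}, and c) follows from \cite{CMN} or \cite{Lam}. Case (XX) is checked in Appendix \ref{app:clt}.

By the Schwarz--Christoffel formula, $f_0'$ has inverse square root singularities, so $f_0\in W^{1,3/2}$. By conformal invariance, $\D(f_0,f_0)=\pi/\tau$. Thus b) gives the first claim of Theorem \ref{theo:main}.

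The next statement says that the measurement reveals nothing about certain statistics. It mirrors the Markov property of the Gaussian free field, and is proved in Appendix \ref{app:indep}.

\begin{prop}\label{prop:indep}
Let $v\in C_c^\infty(A\cup B)$. The conditional law of $\nu(Hv)$ given $\G$ converges weakly, in probability, to $\mathcal N(0,2\|v\|^2/\beta)$.
\end{prop}

\subsubsection{The interaction between $A$ and $B$}
Choose disjoint closed arcs $A^+,B^+$ and smooth functions $\chi_A,\chi_B$ supported in them, with $\chi_A=1$ on $A$ and $\chi_B=1$ on $B$. For some $r<1$, a M\"obius map $\omega$ sends $A^+$ to $[-r,r]$ and $B^+$ to $\{t\in\R\cup\{\infty\}:|t|\ge1/r\}$. On $A^+\times B^+$, the function $\log d(x,y)$ differs from $\log(1-\omega(x)/\omega(y))$ by a smooth function of $x$ plus a smooth function of $y$. Let $\varphi_k=\chi_A\omega^k$ and $\psi_k=\chi_B\omega^{-k}$. For two linear forms $\nu,\nu'$, put
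$$
Q(\nu,\nu')=-\beta\sum_{k\ge1}\frac{\nu(\varphi_k)\,\nu'(\psi_k)}k\ .
$$
Given $\xi$, $\nu(\varphi_k)$ depends only on the configuration $x_A$ in $A$, and $\nu(\psi_k)$ only on the configuration $x_B$ in $B$. The conditional density given $\G$ therefore has the form
\begin{equation}\label{eq:density}
F_1(x_A)\,F_2(x_B)\,e^{Q(\nu,\nu)}\ ,
\end{equation}
where $F_1,F_2$ depend on $(\xi,N_A)$. Fix $\theta\in(r,1)$ and set
$$
T_A=\sum_{k\ge0}\theta^{-k}|\nu(\varphi_k)|\ ,\qquad T_B=\sum_{k\ge1}\theta^{-k}|\nu(\psi_k)|\ .
$$

\begin{prop}\label{prop:tail}
For all $s>0$ and $\alpha>0$,
$$
\textrm{a)}\ \ \sup_N\E e^{s(T_A+T_B)}<\infty\ ,\qquad\qquad\textrm{b)}\ \ \lim_{j\to\infty}\sup_N\E\sum_{i>j}\lambda_i(\xi)^\alpha=0\ .
$$
\end{prop}
The proof is in Appendix \ref{app:tail}.

\subsubsection{Moving a particle between $A$ and $B$}
For $j\in\Z$, let
$$
R_j=\frac{\PP(N_A=n+j\,|\,\xi)}{\PP(N_A=n\,|\,\xi)}\bigg|_{n=N_A}\ .
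$$
Summing over the values of $N_A$ shows that, for $F\ge0$,
\begin{equation}\label{eq:shift}
\E\big[R_j\,F(\xi,N_A+j)\big]\le\E F(\xi,N_A)\ .
\end{equation}
In particular $R_j$ is tight. Moreover, if $1/R_j$ is tight, then any property of $(\xi,N_A)$ whose probability tends to one also holds for $(\xi,N_A+j)$ with probability tending to one.

\begin{prop}\label{prop:second}
For every $\delta>0$, $\ \PP\big(R_1R_{-1}\ge e^{-\beta\tau}-\delta\big)\to1$.
\end{prop}
This is proved in Appendix \ref{app:CS} for (CS) and in Appendix \ref{app:XX} for (XX).

\subsection{End of proof}

\subsubsection{The spectrum at fixed $N_A$}
Let $\lambda(\xi,n)$ be the entanglement spectrum of the square root of the conditional density given $\xi$ and $N_A=n$. Let $\Lambda^0$ be the decreasing rearrangement of the numbers $q^{|\mu|}\prod_{k\ge1}(1-q^k)$. The following lemma does not use Proposition \ref{prop:second}.

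\begin{lemma}\label{lem:sector}
$\|\lambda(\xi,N_A)-\Lambda^0\|_{\ell^1}\to0$ in probability.
\end{lemma}

\begin{IEEEproof}
Nonincreasing nonnegative sequences with sum at most one form a compact set for the product topology. On this set the power sums of orders $k\ge2$ are continuous and separate points. Since $\Lambda^0$ has sum one, Scheff\'e's lemma reduces the claim to the convergence in probability
\begin{equation}\label{eq:power}
\sum_i\lambda_i(\xi,N_A)^k\longrightarrow\prod_{j\ge1}\frac{(1-q^j)^k}{1-q^{jk}}\qquad(k\ge2)\ .
\end{equation}

\emph{A trace formula.} Take $k$ copies of the configuration that are conditionally independent given $\G$, with linear statistics $\nu_i$, $i\in\Z/k\Z$. If $p$ is the density \eqref{eq:density}, the left-hand side of \eqref{eq:power} is the integral of $\prod_i\sqrt{p(x_A^i,x_B^i)\,p(x_A^{i+1},x_B^i)}$. It therefore equals $\E[W_N|\G]$, where
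\begin{equation}\label{eq:swap}
W_N=\prod_i\sqrt{\frac{p(x_A^{i+1},x_B^i)}{p(x_A^i,x_B^i)}}=\exp\Big(\frac12\sum_iQ(\nu_{i+1}-\nu_i,\ \nu_i-\nu_1)\Big)\ .
\end{equation}
We were free to subtract $\nu_1$ because $\sum_i(\nu_{i+1}-\nu_i)=0$. The first expression shows that $\E[W_N^2|\G]=1$.

\emph{The Gaussian limit.} A function of $H^{1/2}$ that vanishes outside finitely many arcs is a limit of smooth functions supported inside these arcs \cite[Theorem 3.29]{McL}. Let $\mathcal H$ be the closure of $C_c^\infty(A\cup B)$, and let $P$ be the orthogonal projection onto $H\mathcal H$. By \eqref{eq:H}, the kernel of $P$ consists of the functions that are constant on $A$ and on $B$. The smooth ones are dense in it, by the fact just quoted. So every smooth $f$ can be written
$$
f=Hv+g+e\ ,
$$
where $v\in C_c^\infty(A\cup B)$, $g$ is smooth and constant on $A$ and on $B$, and $\|Hv-Pf\|$ and $\|e\|$ are as small as we wish.

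The variable $\nu(g)$ is $\G$-measurable, so it cancels in the differences $\nu_i-\nu_l$. Also $\E\nu_i(e)^2\to2\|e\|^2/\beta$ by Proposition \ref{prop:clt}-a). By Proposition \ref{prop:indep}, the conditional finite-dimensional laws of the $\nu_i-\nu_l$ converge in probability to those of the $G_i-G_l$. Here the $G_i$ are independent copies of a centered Gaussian linear form $G$ with $\E G(f)^2=2\|Pf\|^2/\beta$.

Proposition \ref{prop:tail}-a) controls the tail of the series $Q$ uniformly in $N$, and the identity $\E[W_N^2|\G]=1$ gives uniform integrability. Hence $\E[W_N|\G]\to\E W$ in probability, where $W$ is the last expression in \eqref{eq:swap} with $G_i$ in place of $\nu_i$.

\emph{Computation of $\E W$.} For $h\in\mathcal H$ let $G_h(f)=\int f'h$. By \eqref{eq:H}, $G$ has the law of $\sum_a\gamma_aG_{h_a}$, where the $\gamma_a$ are independent standard Gaussians and $(h_a)$ is an orthonormal basis of $(\mathcal H,\pi\beta\D)$. Since $\partial_x\partial_y\log d=d^{-2}$, equation \eqref{eq:douglas} gives
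$$
Q(G_h,G_{\tilde h})=\beta\int_A\int_B\frac{h(x)\tilde h(y)}{d(x,y)^2}\,dy\,dx=-\pi\beta\,\D(\mathbf 1_Ah,\mathbf 1_B\tilde h)\ .
$$
For $j\ge1$, let $e_j^A=\mathbf 1_A\sin(j\,\mathrm{Im}\,w)$ and $e_j^B=\mathbf 1_B\sin(j\,\mathrm{Im}\,w)$. Separate variables in the rectangle. These functions span a dense subspace of $\mathcal H$, they are orthogonal for distinct $j$, and
$$
\D(e_j^A,e_j^A)=\D(e_j^B,e_j^B)=\frac{\pi j}2\coth(j\tau)\ ,\qquad \D(e_j^A,e_j^B)=-\frac{\pi j}{2\sinh(j\tau)}\ .
$$
After multiplication by $(\pi^2\beta j/(2\sinh j\tau))^{1/2}$, the coordinates of $G$ along $e_j^A,e_j^B$ are thus independent pairs $(s_j,t_j)$, with densities proportional to
\begin{equation}\label{eq:mehler}
\exp\Big(-\tfrac12\cosh(j\tau)(s^2+t^2)+st\Big)\ .
\end{equation}
In these coordinates $Q(G_i,G_l)=\sum_js_j^{(i)}t_j^{(l)}$. This is clear for finitely many modes, and both sides converge in $L^1$ as the number of modes grows.

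So $W$ is a product over $j$ of independent factors, each with second moment one, and $\E W$ is the product of their means. By the trace formula, the $j$-th mean is the $k$-th power sum of the entanglement spectrum of the square root of \eqref{eq:mehler}. Mehler's formula shows, as in \cite{Sre}, that this spectrum is $\big((1-u^2)u^{2l}\big)_{l\ge0}$, where $2u/(1+u^2)=1/\cosh(j\tau)$ and $0<u<1$. Thus $u^2=q^j$, which proves \eqref{eq:power}.
\end{IEEEproof}

\subsubsection{The conditional law of $N_A$}
The one-sided bound of Proposition \ref{prop:second} is enough here, because the unconditional limit law of $X_N$ forces equality.

\begin{lemma}\label{lem:count}
With $n=N_A$, the following holds in probability:
$$
\sum_{j\in\Z}\bigg|\,\PP(N_A=n+j\,|\,\xi)-\frac{q^{\beta(X_N+j)^2/4}}{\sum_{l\in\Z}q^{\beta(X_N+l)^2/4}}\bigg|\longrightarrow0\ .
$$
\end{lemma}

\begin{IEEEproof}
Let $U_N^\pm=R_{\pm1}\,e^{\beta\tau(1\pm2X_N)/2}$, and let $\chi:\R\to[0,1]$ be continuous with compact support. Replacing $N_A$ by $N_A\pm1$ replaces $X_N$ by $X_N\pm1$. So \eqref{eq:shift} gives
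$$
\limsup_N\E\big[\chi(X_N\pm1)\,U_N^\pm\big]\le\lim_N\E\big[\chi(X_N)e^{\beta\tau(\pm2X_N-1)/2}\big]\le\E e^{\beta\tau(\pm2X-1)/2}=1\ .
$$
The triple $(X_N,U_N^+,U_N^-)$ is tight; let $(X,U^+,U^-)$ be a limit point in distribution. Fatou's lemma, followed by $\chi\uparrow1$, yields $\E U^\pm\le1$. Proposition \ref{prop:second} yields $U^+U^-\ge1$. Therefore
$$
\E\big(\sqrt{U^+}-\sqrt{U^-}\big)^2\le0\ ,
$$
and it follows that $U^+=U^-=1$. We have shown that
\begin{equation}\label{eq:Rj}
R_j\,e^{\beta\tau((X_N+j)^2-X_N^2)/2}\longrightarrow1\quad\textrm{in probability}
\end{equation}
for $j=\pm1$.

If \eqref{eq:Rj} holds for some $j$, then $1/R_j$ is tight. By the remark after \eqref{eq:shift}, the statement for $\pm1$ then also holds at $(\xi,N_A+j)$, and this gives \eqref{eq:Rj} for $j\pm1$. So \eqref{eq:Rj} holds for all $j$. Finally, $\PP(|X_N|>M\,|\,\xi)$ has mean $\PP(|X_N|>M)$, which is small for large $M$, uniformly in $N$. The lemma follows by normalization.
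\end{IEEEproof}

\subsubsection{Convergence of the whole spectrum}
Given $\xi$, the sum $N_A+N_B$ is fixed. Hence $\lambda(\xi)$ is the rearrangement of the numbers $\PP(N_A=n|\xi)\,\lambda_i(\xi,n)$. Decreasing rearrangement does not increase $\ell^1$ distances. So $\|\lambda(\xi)-\Lambda(X_N)\|_{\ell^1}$ is at most the sum in Lemma \ref{lem:count} plus
$$
\E\big[\,\|\lambda(\xi,N_A)-\Lambda^0\|_{\ell^1}\,\big|\,\xi\,\big]\ .
$$
By Lemmas \ref{lem:sector} and \ref{lem:count}, $\E|\lambda_i(\xi)-\Lambda_i(X_N)|^\alpha\to0$ for each $i$. The terms with $i>j$ are uniformly small for large $j$, by Proposition \ref{prop:tail}-b) and because $\sup_x\sum_{i>j}\Lambda_i(x)^\alpha\to0$. Theorem \ref{theo:main} follows.

\appendix

\subsection{Proof of Proposition \ref{prop:clt} in case (XX)}\label{app:clt}

Let $u=e^f$. By the Cauchy--Binet formula, $\E\prod_iu(x_i)$ is the $N\times N$ determinant with entries $\sum_{l\in\Z}\hat u_{j-k+lL}$. These equal $\hat u_{j-k}+O(L^{-4})$, because $L-N$ is of order $L$. The Toeplitz matrix $(\hat u_{j-k})$ is bounded below by $\min u$, and the perturbation has trace norm $O(L^{-2})$. As $\E\sum f(x_i)=N\hat f_0+o(1)$, item a) follows from the strong Szeg\H{o} theorem.

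For b), we may assume $p\le2$. The process is determinantal, with a projection kernel bounded by $2/(L\,d(x,y))$. Thus
$$
\E\nu(f)^2\le\frac{2}{L^2}\sum_{x\ne y}\frac{(f(x)-f(y))^2}{d(x,y)^2}\ .
$$
For a lattice shift $t\in(0,\pi]$, H\"older's inequality gives $\sum_x(f(x+t)-f(x))^2\le KL\,t^{3-2/p}\|f'\|_{L^p}^2$. Since $t^{1-2/p}$ is integrable, $\E\nu(f)^2\le K\|f'\|_{L^p}^2$. Now b) follows from a) by approximation.

\subsection{Proof of Proposition \ref{prop:indep}}\label{app:indep}

\emph{Case (CS).} We use Johansson's change of variables \cite{Joh}, in a form that will also serve in Appendix \ref{app:CS}.

\begin{lemma}\label{lem:transport}
Let $v$ be smooth, possibly depending on $N$, with $\|v\|_{C^3}\le N^{1/4}$, and let $\Phi(x)=x+v(x)/N$. There is a number $b_N(v)$ such that, uniformly over configurations with $\disc\le N^{1/10}$,
\begin{equation}\label{eq:transport}
\beta\sum_{i<j}\log\frac{d(\Phi x_i,\Phi x_j)}{d(x_i,x_j)}+\sum_i\log\Phi'(x_i)=b_N(v)-\frac\beta2\,\nu(Hv)+o(1)\ .
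\end{equation}
\end{lemma}

\begin{IEEEproof}
The function $M(x,y)=\log\big(d(\Phi x,\Phi y)/d(x,y)\big)$ is smooth on $\T^2$ and equals $\log\Phi'$ on the diagonal. With $t=(v(x)-v(y))/(2N)$ we have $e^M=\cos t+\cot(\frac{x-y}2)\sin t$. Hence, in $C^2(\T^2)$,
$$
M=\frac{M_1}N+O(N^{-3/2})\ ,\qquad M_1(x,y)=\frac{v(x)-v(y)}2\cot\frac{x-y}2=O(N^{1/4})\ .
$$
The left-hand side of \eqref{eq:transport} is $\frac\beta2\sum_{i,j}M(x_i,x_j)+(1-\frac\beta2)\sum_i\log\Phi'(x_i)$. Expand it using $\sum_i\delta_{x_i}=N\,dx/2\pi+\nu$, and let $b_N(v)$ collect the terms without $\nu$. As $\int M_1(x,y)\,dy=-\pi Hv(x)$, the main linear term is $-\frac\beta2\nu(Hv)$. Integration by parts bounds the rest by $K(\disc\cdot N^{-1/2}+\disc^2N^{-3/4})$.
\end{IEEEproof}

Let $v\in C_c^\infty(A\cup B)$, and let $\ell_N$ be the exponential of the left-hand side of \eqref{eq:transport}. The map $\Phi$ does not change $(\xi,N_A)$, so $\E[\ell_N|\G]=1$. Let $E=\{\disc\le N^{1/10}\}$. By Proposition \ref{prop:clt}-c), $\E[\ell_N\mathbf 1_E]=\PP(\Phi E)\to1$. By Proposition \ref{prop:clt}-a), $e^{-\beta\nu(Hv)/2}$ is bounded in $L^2$ and its mean tends to $e^{\beta\|v\|^2/4}$. Lemma \ref{lem:transport} then forces $b_N(v)\to-\beta\|v\|^2/4$, and
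$$
\E\big|\ell_N-e^{-\beta\nu(Hv)/2-\beta\|v\|^2/4}\big|\to0\ .
$$
Thus $\E[e^{-\beta\nu(Hv)/2}|\G]\to e^{\beta\|v\|^2/4}$ in probability. Applied to all multiples of $v$, this is the convergence of the conditional Laplace transforms.

\emph{Case (XX).} The change of variables is replaced by the current operator, as in bosonization. Order the sites from $c_0$, let $a_x$ be the Jordan--Wigner annihilation operators, and put $s=2\pi/L$. Then $\Psi$ is the Slater determinant of the waves $e_k(x)=L^{-1/2}e^{ikx}$ with $k\in F=\{-\frac{N-1}2,\dots,\frac{N-1}2\}$. The waves with $k\in F+\Z$, taken modulo $L$, form an orthonormal basis. For a one-body operator $O$ with matrix $(O_{kk'})$ in this basis,
\begin{equation}\label{eq:onebody}
\|(O-\langle\Psi,O\Psi\rangle)\Psi\|^2=\sum_{k\notin F,\ k'\in F}|O_{kk'}|^2\ .
\end{equation}
Let $f=Hv$ and $\kappa=2\sin(\pi N/L)$, which stays away from zero. Define
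$$
J=\sum_xv(x)\,(a_{x+s}^*a_x-a_x^*a_{x+s})\ .
$$
This operator is real and antisymmetric, so its mean is zero. Take $k\notin F$ and $k'\in F$, and let $l\equiv k-k'$ with $|l|\le L/2$. Up to errors smaller than any power of $L$, $J_{kk'}=\hat v_l\,(e^{-iks}-e^{ik's})$. There are at most $|l|$ such pairs for each $l$, and $k,k'$ lie within $|l|$ of $\mathrm{sgn}(l)N/2$. Hence the bracket is $-i\kappa\,\mathrm{sgn}(l)+O(|l|/L)$, and \eqref{eq:onebody} gives
$$
\|J\Psi-\kappa\,\nu(f)\Psi\|\to0\ .
$$
Let $Y$ be $\G$-measurable with $|Y|\le1$, and let $U=Ye^{it\nu(f)}$. By antisymmetry,
\begin{equation}\label{eq:comm}
\langle\Psi,[U,J]\Psi\rangle=2\kappa\,\E[\nu(f)U]+o(1)\ .
\end{equation}
For large $L$, $J$ moves particles only within $A$ or within $B$, so it commutes with $Y$. Therefore $[U,J]=U(J-e^{-it\nu(f)}Je^{it\nu(f)})$. In operator norm, this is $it\,UJ_1+O(1/L)$ with
$$
J_1=\sum_xv(x)\big(f(x+s)-f(x)\big)(a_{x+s}^*a_x+a_x^*a_{x+s})\ .
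$$
The mean of $J_1$ is $\frac\kappa\pi\int vf'+o(1)=2\kappa\|v\|^2+o(1)$, and its variance is $O(1/L)$ by \eqref{eq:onebody}. Comparing with \eqref{eq:comm}, we get $\frac d{dt}\E U=-t\|v\|^2\,\E U+o(1)$, uniformly in $Y$ and locally uniformly in $t$. Hence $\E[Ye^{it\nu(f)}]-e^{-t^2\|v\|^2/2}\,\E Y\to0$ uniformly in $Y$, which is the claim.

\subsection{Proof of Proposition \ref{prop:tail}}\label{app:tail}

The function $\Gamma(f)=\sup_N\log\E e^{|\nu(f)|}$ is convex and lower semicontinuous on the Banach space $C^4(\T)$. It is finite by Proposition \ref{prop:clt}-a), hence continuous. Take $\theta'\in(r,\theta)$. Then $\theta'^{-k}\varphi_k$ and $\theta'^{-k}\psi_k$ tend to zero in $C^4$, so $\Gamma$ is bounded on any fixed multiple of these sequences. Jensen's inequality, with weights proportional to $(\theta'/\theta)^k$, gives a).

Let $M\ge1$ and $E_M=\{T_A\le M,\ T_B\le M\}$. Given $\xi$, this is a product event in $(x_A,x_B)$. It allows at most $2M+1$ values of $N_A$, because $\nu(\varphi_0)-N_A$ is fixed. On $E_M$, the function
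$$
u(z)=\exp\Big(-\frac\beta2\sum_{k\ge1}\frac{z^k}k\,\nu(\varphi_k)\nu(\psi_k)\Big)
$$
is holomorphic near the disc $|z|\le1/\theta$, where $e^{-KM^2}\le|u|\le e^{KM^2}$. By Cauchy's estimates, a Taylor polynomial of degree $D=O(M^2)$ approximates $u(1)=e^{Q(\nu,\nu)/2}$ with relative error at most $e^{-M^2}$.

The coefficient of $z^j$ is a sum, over the partitions of $j$, of products of a function of $x_A$ and a function of $x_B$. There are at most $e^{K\sqrt D}$ partitions of size at most $D$. Insert the polynomial in the square root of \eqref{eq:density}, restrict to $E_M$, and sum over $N_A$ with the weights $\PP(N_A=n|\xi)^{1/2}$. We obtain a vector of Schmidt rank at most $e^{KM}$, whose squared distance to the state is at most $\PP(E_M^c|\xi)+e^{-2M^2}$. By the Eckart--Young theorem,
$$
\E\sum_{i>e^{KM}}\lambda_i(\xi)\le\PP(E_M^c)+e^{-2M^2}\ .
$$
With a), this shows that $\sup_N\E\sum_{i>j}\lambda_i$ decays faster than any power of $j$. For $\alpha\le1$ we have $\sum_{j<i\le2j}\lambda_i^\alpha\le j^{1-\alpha}(\sum_{i>j}\lambda_i)^\alpha$. Jensen's inequality and a dyadic sum give b).

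\subsection{Proof of Proposition \ref{prop:second} in case (CS)}\label{app:CS}

To move a particle from $B$ to $A$ without changing $\xi$, one may advance each particle of $C$ to the place of its successor. We compare this rough displacement with a smooth one, whose effect is given by Lemma \ref{lem:transport}. Near the ends of $C$ the comparison rests on monotonicity.

\subsubsection{Boundary data and monotonicity}
A \emph{boundary datum} $\eta$ consists of two groups of real coordinates,
$$
(a_0;\,y_1,\dots,y_k;\,a_1)\qquad\textrm{and}\qquad(a_2;\,z_1,\dots,z_l;\,a_3)\ .
$$
The \emph{walls} satisfy $a_0<a_1<a_2<a_3<a_0+2\pi$, and the \emph{fixed particles} satisfy $y_i\in[a_0,a_1]$ and $z_i\in[a_2,a_3]$. Let $f_\eta^{n,m}(x)$ be the function
$$
\prod_{i<j}d(x_i,x_j)^\beta\prod_{i,j}d(x_i,y_j)^\beta\prod_{i,j}d(x_i,z_j)^\beta
$$
of the \emph{free particles}, restricted to
$$
a_1<x_1<\dots<x_n<a_2\ ,\qquad a_3<x_{n+1}<\dots<x_{n+m}<a_0+2\pi\ .
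$$
Let $Z_\eta(n,m)$ be its integral and $\PP_\eta^{n,m}$ the normalized law. For fixed $n,m\ge1$, put
$$
r(\eta)=\frac{Z_\eta(n,m-1)}{Z_\eta(n-1,m)}\ .
$$

\begin{lemma}\label{lem:mono}
The law $\PP_\eta^{n,m}$ is stochastically increasing in the coordinates of $\eta$. The ratio $r(\eta)$ is nonincreasing in the first group and nondecreasing in the second group.
\end{lemma}

\begin{IEEEproof}
We use the four functions theorem \cite[Theorem 2.1]{KaRi}: if nonnegative functions satisfy $f_1(x)f_2(x')\le f_3(x\wedge x')f_4(x\vee x')$ for all $x,x'$, then $\int f_1\int f_2\le\int f_3\int f_4$. Since $\log\sin(t/2)$ is concave on $(0,2\pi)$, the function $d(x,y)^\beta$ is log-supermodular on $\{0<x-y<2\pi\}$. So for $\eta\le\eta'$,
$$
f_\eta^{n,m}(x)\,f_{\eta'}^{n,m}(x')\le f_\eta^{n,m}(x\wedge x')\,f_{\eta'}^{n,m}(x\vee x')\ .
$$
Multiplying the first and last functions by the indicator of an increasing set gives the first claim.

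If $\eta\le\eta'$ differ only in the first group, then also
$$
f_\eta^{n-1,m}(x)\,f_{\eta'}^{n,m-1}(x')\le f_\eta^{n,m-1}(x\wedge x')\,f_{\eta'}^{n-1,m}(x\vee x')\ .
$$
Indeed $x'_n<a_2<a_3<x_n$, so the constraints are respected, and the factors involving the $z_j$ are merely permuted. Thus $r(\eta')\le r(\eta)$. Relabelling the circle from $a_2$ exchanges the two groups and replaces $r$ by $1/r$, which gives the last claim.
\end{IEEEproof}

\subsubsection{A smooth displacement}

\begin{lemma}\label{lem:v}
Let $\delta\in(0,1)$. For large $N$ there is a smooth $v$, with $\|v\|_{C^3}\le N^{1/4}$ and $\|v\|_\infty=O(\log N)$, such that:
\begin{itemize}
\item[i)] $Hv$ takes constant values $h_A$ on $A$ and $h_B$ on $B$, and $h_A-h_B\le2\tau+K\delta$, where $K$ depends only on the arcs;
\item[ii)] $v\ge2\pi$ on $C$ and $v\le0$ on $C'$;
\item[iii)] $v\ge\frac\delta{100}\log N$ within distance $N^{-1/20}$ of $c_0$ and $c_1$.
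\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $\sigma$ be a function of total mass zero supported in $C\cup C'$, and set $V\sigma(x)=-\frac1\pi\int\log d(x,y)\sigma(y)\,dy$. By \eqref{eq:H}, $HV\sigma$ is a primitive of $\sigma$. It is thus constant on $A$ and on $B$, with difference $\int_C\sigma$.

For $\sigma_0=2\tau f_0'$ we have $\int_C\sigma_0=2\tau$ and $V\sigma_0=2\,\mathrm{Im}\,w+\mathrm{const}$. Hence $V\sigma_0$ is constant on $C$ and on $C'$, and larger by $2\pi$ on $C$. Approximate $\sigma_0$ in $L^{3/2}$ by a smooth $\sigma_1$ supported in $C\cup C'$, with the same mass on each arc, so that $\|V\sigma_1-V\sigma_0\|_\infty\le\delta$.

Next let $\sigma_2=\rho_0+\rho_1-2\rho$. Here $\rho$ is a fixed smooth probability density on $C'$. For $i=0,1$, $\rho_i$ is a rescaled smooth probability density supported in $C$ within $N^{-1/20}$ of $c_i$. Then $\|V\sigma_2\|_{C^3}=O(N^{1/5})$ and $\|V\sigma_2\|_\infty=O(\log N)$. For some $K_0$ we have $V\sigma_2\ge-K_0$ everywhere, $V\sigma_2\le K_0$ on $C'$, and $V\sigma_2\ge\frac{\log N}{20\pi}-K_0$ in the region of iii).

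Take $v=(1+(K_0+1)\delta)V\sigma_1+\delta V\sigma_2+\mathrm{const}$, normalized by $\max_{C'}v=0$. On $C$,
$$
v\ge(1+(K_0+1)\delta)(2\pi-2\delta)-2K_0\delta\ge2\pi\ .
$$
Properties i) and iii) follow directly from the construction.
\end{IEEEproof}

\subsubsection{Reduction to two boundary data}
Sample the configuration and let $n=N_A$, $m=N_B$. With probability tending to one, all four arcs are occupied. Let
$$
p_0<c_0\le p_1<\dots<p_k\le c_1<p_{k+1}
$$
be the particles of $C$ together with their two neighbours. Define data $\eta_-$ and $\eta_+$ whose first groups are respectively
$$
(p_0;\,p_0,\dots,p_k;\,c_1)\qquad\textrm{and}\qquad(c_0;\,p_1,\dots,p_{k+1};\,p_{k+1})\ .
$$
Their common second group consists of the walls $c_2,c_3$ and the particles of $C'$.

Given $\G$ and $p_{k+1}$, the other particles have law $\PP_{\eta_+}^{n-1,m}$. Given $\G$ and $p_0$, they have law $\PP_{\eta_-}^{n,m-1}$. Write the conditional probabilities of the values of $N_A$ as integrals, and integrate last over the first particle of $A$, or over the last particle of $B$. This gives
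$$
R_1=\E[r(\eta_+)\,|\,\G]\ ,\qquad R_{-1}=\E[1/r(\eta_-)\,|\,\G]\ .
$$
By the Cauchy--Schwarz inequality, $R_1R_{-1}\ge\E\big[\sqrt{r(\eta_+)/r(\eta_-)}\,\big|\,\G\big]^2$. It therefore suffices to prove, for each $\delta\in(0,1)$, that with probability tending to one
\begin{equation}\label{eq:goal}
r(\eta_+)\ge r(\eta_-)\,\exp\Big(-\frac\beta2(h_A-h_B)-o(1)\Big)\ ,
\end{equation}
where $h_A,h_B$ come from Lemma \ref{lem:v}.

\subsubsection{Typical configurations}
Let $\gamma=\delta/2000$ and $\varepsilon=\gamma/4$. The following hold with probability tending to one:
\begin{itemize}
\item[1.] The configuration has $\disc\le N^\varepsilon$.
\item[2.] The same bound has probability $1-o(1)$ under $\PP_{\eta_+}^{n-1,m}$ and $\PP_{\eta_-}^{n,m-1}$. Here and below, $\disc$ refers to all $N$ particles, fixed and free.
\item[3.] Every gap starting within $N^{\gamma-1}$ of $c_0$ or $c_1$ has length at most $\delta\log N/(100N)$.
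\end{itemize}
The first two follow from Proposition \ref{prop:clt}-c) and Markov's inequality.

For the third, the vector of gaps seen from a random particle has a log-concave density. By Pr\'ekopa's theorem, a single gap has a log-concave tail function; its mean is $2\pi/N$. Let $u$ be the probability that it exceeds $t$ times its mean. Integrating the tail function and using log-concavity gives $\log(1/u)\ge t(1-u)$. Markov's inequality gives $tu\le1$, so $u\le e^{1-t}$. Take $t=2\gamma\log N$. By rotation invariance, the expected number of gaps violating 3 is $O(N^{-\gamma})$.

From now on we assume 1--3. Then $\eta_+$ and $\eta_-$ are within $O(N^{\varepsilon-1})$ of each other in each coordinate. We claim that for every datum $\eta$ within $O(N^{\varepsilon-1})$ of them,
\begin{equation}\label{eq:rigid}
\disc=O(N^\varepsilon)\ \textrm{ with probability }1-o(1)\textrm{ under both }\PP_\eta^{n-1,m}\textrm{ and }\PP_\eta^{n,m-1}\ .
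\end{equation}
Indeed, the bound $\disc=O(N^\varepsilon)$ means that each particle is within $O(N^{\varepsilon-1})$ of its place in an equally spaced grid. Under $\PP_{\eta_+}^{n-1,m}$ this holds with probability $1-o(1)$, for the grid through $p_{k+1}$. By Lemma \ref{lem:mono}, $\PP_\eta^{n-1,m}$ lies stochastically between two rotations of $\PP_{\eta_+}^{n-1,m}$ by angles $O(N^{\varepsilon-1})$. The upper and lower bounds on the positions are monotone events, so both carry over. The argument for $(n,m-1)$ is the same, with $\eta_-$.

\subsubsection{Proof of \eqref{eq:goal}}
Let $\Phi(x)=x+v(x)/N$, with $v$ from Lemma \ref{lem:v}, and let $\Phi\eta_-$ be the image of $\eta_-$, walls included. Change variables by $\Phi$ in the two integrals defining $r(\Phi\eta_-)$. By \eqref{eq:rigid}, applied to $\eta_-$ and $\Phi\eta_-$, restricting to the configurations covered by Lemma \ref{lem:transport} changes each integral by a factor $1+o(1)$. The terms of \eqref{eq:transport} involving only fixed particles cancel in the ratio. The free particles of $\eta_-$ lie in $A\cup B$, where $Hv$ equals $h_A$ or $h_B$. Hence
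\begin{equation}\label{eq:step1}
r(\Phi\eta_-)=r(\eta_-)\exp\Big(-\frac\beta2(h_A-h_B)+o(1)\Big)\ .
\end{equation}

For $0\le i\le k$, let $\varrho_i$ be the distance from $p_i$ to $\{c_0,c_1\}$. Let $I=\{i:\varrho_i\ge N^{\gamma-1}\}$, an interval of indices. Define $\eta^\circ$ from $\Phi\eta_-$ by moving the fixed particle $\Phi p_i$, for each $i\in I$, by
$$
\Delta_i=p_{i+1}-p_i-\frac{2\pi}N\ .
$$
For $i\in I$, property ii) gives $\Phi p_i+\Delta_i\ge p_{i+1}$. For $i\notin I$, properties iii) and 3 give $\Phi p_i\ge p_{i+1}$. They also give $\Phi p_0\ge c_0$ and $\Phi c_1\ge p_{k+1}$ for the walls. So the first group of $\eta^\circ$ is above that of $\eta_+$. The second group is below, since $v\le0$ on $C'$. By Lemma \ref{lem:mono},
\begin{equation}\label{eq:step2}
r(\eta_+)\ge r(\eta^\circ)\ .
\end{equation}

The data $\eta^\circ$ and $\Phi\eta_-$ have the same walls, and hence the same region $\Omega$ for the free particles. Their integrands differ by the factor $\exp(\beta\sum_jg(x_j))$, where
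$$
g(x)=\sum_{i\in I}\big[\log d(x,\Phi p_i+\Delta_i)-\log d(x,\Phi p_i)\big]\ .
$$
Write $\|g\|_\Omega=\sup_\Omega|g|+\int_\Omega|g'|$. For $i\in I$ and $|y-p_i|=O(N^{\varepsilon-1})$,
$$
\|\partial_y^j\log d(\cdot,y)\|_\Omega\le K\varrho_i^{-j}\qquad(j=1,2)\ .
$$
By property 1, the partial sums of the $\Delta_i$ and the differences $\Phi p_{i+1}-\Phi p_i$ are $O(N^{\varepsilon-1})$, and $\sum_{i\in I}\varrho_i^{-2}=O(N^{2-\gamma})$. Expand each term of $g$ to first order in $\Delta_i$, and sum the first-order terms by parts. This yields
$$
\|g\|_\Omega\le K\big(N^{\varepsilon-1}N^{1-\gamma}+N^{2\varepsilon-2}N^{2-\gamma}\big)=O(N^{2\varepsilon-\gamma})\ .
$$
When $\disc=O(N^\varepsilon)$, we get $\sum_jg(x_j)=\frac N{2\pi}\int_\Omega g+O(N^{3\varepsilon-\gamma})$. The main term is the same for $(n,m-1)$ and $(n-1,m)$, and the error tends to zero. By \eqref{eq:rigid}, applied to $\eta^\circ$ and $\Phi\eta_-$, it follows that $r(\eta^\circ)=(1+o(1))\,r(\Phi\eta_-)$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves \eqref{eq:goal}.

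\subsection{Proof of Proposition \ref{prop:second} in case (XX)}\label{app:XX}

Given $\xi$, the state is a Vandermonde determinant times one-body factors, hence a Slater determinant. Its reduced density matrix on $A$ is therefore a product over fermionic modes \cite{Pes}. This means that there are an integer $n_0$ and numbers $t_1\ge\dots\ge t_k>0$ with the following property. Up to a common factor, the squared Schmidt coefficients with $n_0+l$ particles in $A$ are the products of $l$ of the $t_i$ with distinct indices.

Let $l=N_A-n_0$. By Lemma \ref{lem:sector}, $0<l<k$ with probability tending to one, and
$$
\frac{t_{l+1}}{t_l}=\frac{\lambda_2(\xi,N_A)}{\lambda_1(\xi,N_A)}\longrightarrow q\quad\textrm{in probability}\ .
$$
The conditional probability of the value $n_0+j$ is proportional to $t_1\cdots t_j/\lambda_1(\xi,n_0+j)$. Hence
\begin{equation}\label{eq:XX}
R_1R_{-1}=\frac{t_{l+1}}{t_l}\cdot\frac{\lambda_1(\xi,N_A)^2}{\lambda_1(\xi,N_A+1)\,\lambda_1(\xi,N_A-1)}\ .
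\end{equation}
The last denominator is at most one, so $1/(R_1R_{-1})$ is tight. Since $R_{\pm1}$ are tight, so are $1/R_{\pm1}$. By Lemma \ref{lem:sector} and the remark after \eqref{eq:shift}, $\lambda_1(\xi,N_A\pm1)\to\Lambda_1^0$ in probability. Now \eqref{eq:XX} gives $R_1R_{-1}\to q=e^{-2\tau}$, as required.

\end{document}
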